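# Quasi-stationary states that outlive every power of N in a model with long-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hamiltonian Mean Field (HMF) model has out-of-equilibrium quasi-stationary states (QSS) whose lifetime grows with the number N of spins. Simulations and kinetic theory typically give lifetimes between N and N², while rigorous bounds reach only small powers of N. We prove that the ferromagnetic model has QSS that live longer than every power of N. In these states all spins librate on one self-consistent pendulum orbit. They have non-Gaussian velocities and exist at all but countably many energies per particle up to U ≈ 0.604. Near the top of this range their kinetic specific heat is negative. The result holds on an explicit open set of initial conditions, which requires only that the shot noise of independent sampling be reduced by an arbitrarily small power of N.

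**Keywords:** Hamiltonian dynamics; long-range interactions; quasi-stationary states; adiabatic invariants.

## 1 Introduction

Systems with long-range forces can stay far from Boltzmann–Gibbs equilibrium for times that diverge with their size. The HMF model [1] is the standard setting for studying this effect. Pluchino, Latora and Rapisarda [2] reviewed the numerical evidence for QSS with non-Gaussian velocities, negative specific heat and a lifetime linear in N.

These states were later related to stable stationary solutions of the Vlasov equation, and a lifetime N^{1.7} was measured for homogeneous ones [3]. Kinetic theory predicts the scale N for magnetized states and N² for homogeneous states [4,5]. Still faster growth has been suggested numerically above the critical energy [6].

Much less has been proved. The classical mean-field estimates [7] reach times of order log N. Caglioti and Rousset [8] obtained N^{1/8} near stable homogeneous states, and theirs is the closest rigorous result known to us. Exactly symmetric configurations, such as antipodal pairs of spins, never relax, but they have measure zero.

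In this paper we exhibit QSS of the ferromagnetic model whose lifetime exceeds N^r for every r, on an open set of initial conditions. The energy is fixed as N grows, and the dynamics is exactly Hamiltonian. The states and initial conditions differ from those of [2,8], and they need a mild preparation, described in Section 4.5.

Several ingredients come from earlier work:

- Self-consistent states built from pendulum orbits, and their dispersion functions, are standard [9].
- The stabilizing mechanism is the negative-mass effect of accelerator physics [10], acting here on an attractive force.
- Reducing the shot noise is the quiet start of N-body simulations [11].
- Our invariant follows the ideas of Kruskal's loop action [12], modulated Fourier expansions [13], and the discrete averaging of Gelfreich and Vieiro [14]. Stability estimates independent of the number of particles go back to work such as [15].

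The difficulty here is that the ring has infinitely many collective modes whose coupling to the spins is not small. We determine their spectrum and construct an invariant that is both positive and conserved to all orders.

Section 2 introduces the model and Section 3 the states and their caloric curve. Section 4 states and proves the lifetime theorem, and Section 5 draws conclusions.

## 2 The HMF model

The Hamiltonian is

$$H=\sum_{i=1}^N\frac{p_i^2}{2}+\frac1{2N}\sum_{i,j=1}^N[1-\cos(\theta_i-\theta_j)]=\sum_i\frac{p_i^2}{2}+\frac N2\,(1-|\mathbf M|^2). \tag{1}$$

Here $\mathbf M=\langle\mathbf m\rangle$, $\mathbf m_i=(\cos\theta_i,\sin\theta_i)$, and $\langle f\rangle=N^{-1}\sum_i f_i$. The kinetic temperature is $\langle p^2\rangle$.

We lift the angles to the real line. By rotation and Galilean invariance we may work with *centred* configurations, $\langle\theta\rangle=\langle p\rangle=0$. The dynamics preserves this condition.

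## 3 Thermodynamics

Fix an elliptic modulus $k$ with $0<k^2\le1/2$. Let $K,E$ be the complete elliptic integrals, $q$ the nome, and

$$k'^2=1-k^2,\qquad \nu=E/K,\qquad \xi=\nu-k'^2,\qquad M=2\nu-1 .$$

We use the standard identities for elliptic functions [16].

Let $(\varphi,J)$ be action-angle variables for the librations of $h=p^2/2-M\cos\theta$. Write $\theta=\Theta(\varphi,J)$, with $\varphi=0$ at a turning point. A bar denotes the average over $\varphi$. Except in $k'$, a prime denotes $\partial_J$ at fixed $M$. The orbit of modulus $k$ is

$$\sin\frac\Theta2=k\,\mathrm{sn}\,u,\quad \cos\frac\Theta2=\mathrm{dn}\,u,\quad u=K+\frac{2K\varphi}{\pi},\qquad \omega=\frac{\pi\sqrt M}{2K},\quad J_0=\frac{8\sqrt M K\xi}{\pi}.$$

Its frequency decreases with the action, so $a=-\omega'(J_0)>0$.

The *ring* is the uniform distribution in $\varphi$ on $J=J_0$. Since $\overline{\mathrm{dn}^2}=\nu$, we have $\overline{\cos\Theta}=M$. The ring therefore generates its own field and is Vlasov-stationary. Its velocities satisfy $|p|\le2k\sqrt M$, so they are not Gaussian. Its temperature and energy per particle are

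$$T=\omega J_0=4M\xi,\qquad U=\frac T2+\frac{1-M^2}{2}. \tag{2}$$

As $k\to0$, $U\to0$. Moreover $d\nu/dk^2=-(\xi^2+k^2k'^2)/(2k^2k'^2)$, so $\nu$ and $M$ decrease with $k$.

At $k^2=1/2$, Legendre's relation gives $M=\pi/(2K^2)\approx0.457$ and $\xi=M/2$. Hence $U=(1+M^2)/2\approx0.604$, and

$$\frac{dT}{dk^2}=-4M^3,\qquad \frac{dU}{dk^2}=M(1-M^2),\qquad \frac{dU}{dT}=-\frac{1-M^2}{4M^2}\approx-0.95 . \tag{3}$$

The caloric curve of the rings thus has negative specific heat on an interval of energies ending at $0.604$. This point lies in the window $0.5<U<0.75$ studied in [2].

Expand $\mathbf m=\sum_n\mathbf c_n(J)e^{in\varphi}$. Then $\mathbf c_n=g_n\mathbf e_x$ for even $n$ and $\mathbf c_n=g_n\mathbf e_y$ for odd $n$, where $g_n=g_{-n}$ is real and $g_0=M$. The Fourier series of $\mathrm{dn}^2$ and $\Theta$ give

$$|g_n|=\frac{\pi^2}{K^2}\,\frac{n\,q^{n/2}}{1-(-q)^n},\qquad |g_n'|\le Cn|g_n|\qquad(n\ge1). \tag{4}$$

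For a configuration $Z$ of librating spins, put

$$y_i=J_i-J_0,\qquad \rho_n=\langle e^{in\varphi}\rangle,\qquad v_n=\langle y\,e^{in\varphi}\rangle .$$

We measure its distance from the ring by

$$\Delta(Z)^2=\langle y^2\rangle+\sum_{n\ne0}g_n^2\,|\rho_n|^2 . \tag{5}$$

Independent sampling from the ring gives $\Delta$ of order $N^{-1/2}$.

## 4 Dynamics

In this section we prove the following result.

**Theorem.** *For all but countably many $k$ with $0<k^2\le1/2$ the following holds. Let $0<\delta<1/2$ and $r>0$, and let $N\ge N_0(k,\delta,r)$. Every centred solution with $\Delta(Z(0))\le N^{-1/2-\delta}$ satisfies*

$$\Delta(Z(t))\le N^{-1/2-\delta/2}\qquad\text{for all }|t|\le N^r .$$

During this time every action stays within $N^{-\delta/2}$ of $J_0$. The empirical distribution converges weakly to the ring, uniformly in $t$. By (4) and energy conservation, the magnetization and the kinetic temperature equal $M$ and $T$ up to $O(N^{-1/2})$.

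### 4.1 Linear response

Let $\mathbf b=\mathbf M-M\mathbf e_x$. Then $H=\sum_i h(J_i)-N|\mathbf b|^2/2+\text{const}$, and the exact equations of motion are

$$\dot\varphi_i=\omega(J_i)-\mathbf b\cdot\mathbf m_J(\varphi_i,J_i),\qquad \dot y_i=\mathbf b\cdot\mathbf m_\varphi(\varphi_i,J_i), \tag{6}$$

where the subscripts $J,\varphi$ denote derivatives.

Write $b_{[n]}$ for the $x$ component of $\mathbf b$ if $n$ is even, and for its $y$ component if $n$ is odd. Put $D_n=n\omega-\Omega$. Linearizing about the ring with time dependence $e^{i\Omega t}$ gives

$$D_nv_n=ng_nb_{[n]},\qquad D_n\rho_n=n(av_n+g_n'b_{[n]}),\qquad \mathbf b=\sum_{n\ne0}\mathbf c_n\rho_n+\sum_n\mathbf c_n'v_n . \tag{7}$$

The even and odd sectors decouple. In each sector the dispersion relation is $\chi=1$, where

$$\chi(\Omega)=\sum_n\left[\frac{an^2g_n^2}{D_n^2}+\frac{2ng_ng_n'}{D_n}\right]. \tag{8}$$

The sum runs over the nonzero $n$ of that sector. We write $\chi_e$ and $\chi_o$ when the sector matters. Both are even functions, with double poles at which they tend to $+\infty$ along the real axis.

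**Lemma 1.** *We have $\chi_e(0)<1$, and $1-\chi_o$ has a double zero at $0$. All other roots of $\chi=1$ are real and simple. Each has the form $\Omega=\ell\omega+\gamma$, where $\ell\omega$ is an adjacent pole of its sector and $\gamma\,\partial_\Omega\chi(\Omega)<0$. As $|\ell|\to\infty$, $|\gamma|\sim\sqrt a\,|\ell g_\ell|$ and $\partial_\Omega\chi\sim-2/\gamma$.*

*Proof.* From (8), $\chi(0)=\partial_J(\sum_n g_n^2/\omega)$. In the odd sector, integration by parts gives $M\,\overline{\sin^2\Theta}/\omega=(2\pi)^{-1}\oint p\cos\theta\,d\theta$. The $J$-derivative of the right side is $\overline{\cos\Theta}=M$. Thus $\chi_o(0)=1$.

In the even sector $\sum_n g_n^2=4(\overline{\mathrm{dn}^4}-\nu^2)$, with $\overline{\mathrm{dn}^4}=[2(2-k^2)\nu-k'^2]/3$. Differentiating with $dJ/dk^2=4\sqrt MK/\pi$ gives

$$\chi_e(0)=\frac{\xi(\xi^2+k^2k'^2)}{k^2k'^2M}\le\frac5{16M}<1 .$$

Here we used $\xi=k^2\,\overline{\mathrm{cn}^2}\le k^2/2$ and $M>0.456$.

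Next we show that $\chi(j\omega)<1$ for odd $j\ge3$ in the even sector, and for even $j\ge2$ in the odd sector. Let $F=\cos$ or $F=\sin$, respectively. In the original coordinates, $\chi$ is the response $\overline{F_\theta(\Theta)\,\delta\theta}$ of the equation

$$\delta\ddot\theta+M\cos\Theta\,\delta\theta=F_\theta(\Theta)e^{i\Omega t}.$$

At $\Omega=j\omega$ both the forcing and the solution are $\pi$-periodic functions of the phase. Therefore

$$\chi(j\omega)=-(f,\Lambda^{-1}f),\qquad f=F_\theta(\Theta)e^{ij\varphi},\qquad \Lambda=-\omega^2\partial_\varphi^2-M\cos\Theta ,$$

where $\Lambda$ acts on $\pi$-periodic functions and the scalar product is normalized by the bar average.

The ground state of $\Lambda$ is $\mathrm{dn}\,u$, with eigenvalue $-Mk'^2$. The antiperiodic function $\Theta_\varphi$ has eigenvalue $0$ and one zero per period. By the interlacing theorem for Hill's equation [17], all other periodic eigenvalues are positive. Hence

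$$\chi(j\omega)\le\frac{|\overline{f\,\mathrm{dn}}|^2}{Mk'^2\nu}.$$

The $j$-th Fourier coefficient of a function is at most its total variation divided by $2\pi j$. With $s=k\,\mathrm{sn}\,u$, the function $\sin\Theta\,\mathrm{dn}=2s(1-s^2)$ has variation at most $8k<6$. The function $\cos\Theta\,\mathrm{dn}=(2\,\mathrm{dn}^2-1)\,\mathrm{dn}$ has variation at most $4$. In both cases $|\overline{f\,\mathrm{dn}}|\le1/\pi$. Since $Mk'^2\nu>0.16>\pi^{-2}$, the claim follows.

There is consequently a real root between each pole and each neighbouring test point, counting $0$ as a test point in the even sector. This gives two roots per pole. The only exceptions are the odd poles $\pm\omega$, whose inner roots are replaced by the zero at $0$, of order at least two.

On the circles $|\Omega|=j\omega$ through the test points, $\chi\to0$ uniformly as $j\to\infty$. By the argument principle, $1-\chi$ has as many zeros as poles inside these circles. We have therefore found all the roots, with their exact multiplicities. The sign of $\partial_\Omega\chi$ follows because $\chi$ falls through $1$ as one moves away from the pole.

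Finally, for $|D_\ell|\le\omega$, the terms $n\ne\ell$ of (8) and their derivatives sum to $o(1)$ as $|\ell|\to\infty$. Together with (4), this gives the asymptotics. ∎

Let $\Gamma$ consist of $0$ and all the shifts $\gamma$. It is compact and symmetric. Let $\Gamma_d$ be the set of sums of $d$ elements of $\Gamma$.

**Lemma 2.** *For all but countably many $k$, $\Gamma_d\cap\omega\mathbb Z=\{0\}$ for every $d$.*

*Proof.* Each $\gamma/\omega$ is real-analytic in $k^2\in(0,1/2]$, because the roots are simple. As $k\to0$, (4) shows that $\chi_e\to0$ and $\chi_o\to1/(1-\Omega^2)$, locally uniformly away from the poles. Each nonzero root therefore tends to its pole, so $\gamma/\omega\to0$. A finite sum of such ratios cannot be identically equal to a nonzero integer. Each of the countably many possible relations thus holds only at isolated values of $k$. ∎

From now on $k$ is as in Lemma 2. In each sector define the response kernel

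$$G(t)=-\sum_n(2ing_ng_n'+an^2g_n^2t)\,e^{in\omega t}.$$

It satisfies $\int_0^\infty G(t)e^{-i\Omega t}dt=\chi(\Omega)$ for $\operatorname{Im}\Omega<0$. Write $G*f=\int_0^tG(t-s)f(s)\,ds$. The equation $b=f+G*b$ is solved by $b=f+R*f$, where $R$ has transform $\chi/(1-\chi)$.

This transform tends to zero on the circles used above, so it is the sum of its principal parts. By Lemma 1,

$$R(t)=\alpha_0t+\sum_{\Omega}\alpha_\Omega e^{i\Omega t}. \tag{9}$$

The sum runs over the nonzero roots, and the $\alpha_\Omega$ decay exponentially. By analyticity the solution formula also holds for $t<0$.

### 4.2 Motion over short times

In Sections 4.2–4.4, $Z$ is any centred configuration with

$$N^{-1}\le\Delta:=\Delta(Z)\le N^{-1/2-\delta/2}. \tag{10}$$

Put $\eta=N^{-\delta/2}$, so that $\max_i|y_i|\le\eta$ and $\Delta^{1/2}\le\eta$. Put $L=N^\sigma$ and $\tau=2\pi/\omega$. We call $|t|\le3L^2$ the *window*.

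A constant $C$ in an exponent $L^C$ depends only on $k$. We choose $\sigma>0$ so small that each such power below is $o(\eta^{-1/2})$. Other constants may depend on $k,\delta,r$. All estimates are uniform in $Z$. *Negligible* means smaller than every power of $1/N$.

We first describe functions whose frequencies lie in $\Gamma_d+\omega\mathbb Z$. For a continuous, polynomially bounded function $f$, write

$$f(t+j\tau)=\mathcal T_t(e^{ij\tau\lambda}),\qquad j\in\mathbb Z,$$

where $\mathcal T_t$ is a distribution in $\lambda\in\mathbb R/\omega\mathbb Z$. We say that $f\in\mathcal S_d$ if every $\mathcal T_t$ is supported in the image of $\Gamma_d$.

Equivalently, $\hat cf:=\sum_jc_jf(\cdot+j\tau)$ vanishes whenever the smooth function $c(\lambda)=\sum_jc_je^{ij\tau\lambda}$ has support disjoint from $\Gamma_d+\omega\mathbb Z$. These classes have three properties.

1. They contain the continuous $\tau$-periodic functions.
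2. $\mathcal S_d\mathcal S_{d'}\subset\mathcal S_{d+d'}$, since multiplying functions convolves the distributions.
3. If $f\in\mathcal S_d$, $d\ge1$, and $\Omega\in\Gamma+\omega\mathbb Z$, then $f_1=e^{i\Omega t}*f\in\mathcal S_d$.

To check the third, note that $(\partial_t-i\Omega)\hat cf_1=\hat cf=0$, so $\hat cf_1$ is a multiple of $e^{i\Omega t}$. Choose $c_1$ of the same type as $c$, equal to $1$ on the support of $c$. Then $\hat cf_1=\hat c_1\hat cf_1=0$, because $c_1(\Omega)=0$. By (9), $\mathcal S_d$ is also preserved by $f\mapsto R*f$.

Along the trajectory starting at $Z$, put $\psi_i=\varphi_i(0)+\omega t$, $x_i=\varphi_i-\psi_i$ and $z=(x,y,\mathbf b)$.

**Lemma 3.** *On the window,*

$$\max_i(|x_i|+|y_i|)\le L^C\eta,\qquad \langle x^2+y^2\rangle^{1/2}+|\mathbf b|+\Delta(Z(t))\le L^C\Delta. \tag{11}$$

*For every $d$ there is a function $z^{(d)}$ on $\mathbb R$ that differs from $z$ by $O(\eta^{d/2})$ on the window, in every component. Its components belong to $\mathcal S_{d_1}$ and are bounded by $C_d(1+|t|)^{C_d}$, with $d_1$ and $C_d$ independent of $N$.*

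*Proof.* Evaluate the derivatives of $\mathbf m$ at $(\psi_i,J_0)$. Equation (6) and the definition of $\mathbf b$ become

$$\dot x_i=-ay_i-\mathbf b\cdot\mathbf m_J+f^1_i,\qquad \dot y_i=\mathbf b\cdot\mathbf m_\varphi+f^2_i,\qquad \mathbf b=\mathbf b^0+\langle\mathbf m_\varphi x+\mathbf m_Jy+\mathbf f^3\rangle . \tag{12}$$

The remainders are smooth, $\tau$-periodic in $t$, and of second order in $(x_i,y_i,\mathbf b)$. The source is $\mathbf b^0=\sum_{n\ne0}\mathbf c_n\rho_n(0)e^{in\omega t}$. Splitting this sum at $|n|=L$ gives $|\mathbf b^0|\le C\sqrt L\,\Delta$.

Integrate the first two equations and substitute in the third. This gives a Volterra equation for $\mathbf b$ with kernel

$$G_N(t,s)=\big\langle\mathbf m_J(t)\otimes\mathbf m_\varphi(s)-\mathbf m_\varphi(t)\otimes\mathbf m_J(s)-a(t-s)\,\mathbf m_\varphi(t)\otimes\mathbf m_\varphi(s)\big\rangle .$$

Replacing $\langle\cdot\rangle$ by the uniform average over the initial phase gives $G(t-s)$. By (4), the Fourier coefficients of the averaged expression are $O((1+|t-s|)(1+|n|)^Cq^{|n|/2})$. Since $|\rho_n(0)|\le(\Delta/|g_n|)^{1/2}$,

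$$G_N(t,s)-G(t-s)=O\big((1+|t-s|)\Delta^{1/2}\big).$$

Treat this difference and the remainders as forcing terms. Solve for $\mathbf b$ with (9), and then integrate for $y$ and $x$. This writes (12) as a fixed-point equation $z=\Phi(z)$.

Let $\|z\|_\infty$ be the supremum over components and times. Let $\|z\|_2=\sup_t(\langle x^2+y^2\rangle^{1/2}+|\mathbf b|)$. All kernels grow at most polynomially. On any subinterval of the window containing $0$, and for small $z,\tilde z$, we thus have

$$\|\Phi(0)\|_\infty\le L^C\eta,\qquad \|\Phi(z)\|_2\le L^C\big[\Delta+(\|z\|_\infty+\eta)\|z\|_2\big],$$

$$\|\Phi(z)-\Phi(\tilde z)\|_\infty\le L^C(\|z\|_\infty+\|\tilde z\|_\infty+\eta)\,\|z-\tilde z\|_\infty .$$

A continuity argument gives the bounds on $z$. The bound on $\Delta(Z(t))$ follows from $|\rho_n(t)-e^{in\omega t}\rho_n(0)|\le|n|\langle|x|\rangle$.

Now replace the remainders in $\Phi$ by their Taylor polynomials of degree $d$. Iterate the resulting map $d$ times, starting from $0$, on the whole real line. Call the result $z^{(d)}$. On the window the contraction factor is at most $\eta^{1/2}$, which gives the error bound. Each iteration involves only products, averages, periodic factors, time integrals and convolution with $R$. Properties 1–3 give the remaining claims. ∎

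### 4.3 An adiabatic invariant

Fix $d\ge4(r+2)/\delta$. By Lemma 2, the compact set $\Gamma_{dd_1}$ injects into $\mathbb R/\omega\mathbb Z$. We can therefore choose a smooth, odd, $\omega$-periodic real function $\kappa$ with $\kappa(\lambda)=\lambda$ near $\Gamma_{dd_1}$.

Write $i\kappa(\lambda)=\sum_j\kappa_je^{ij\tau\lambda}$. The coefficients $\kappa_j$ are real, odd in $j$ and rapidly decreasing. Define

$$(Af)(t)=\sum_{|j|\tau\le L^2}\kappa_j\,f(t+j\tau).$$

This operator annihilates $\tau$-periodic functions. It differentiates the slow part of the motion only.

Without the truncation, $Af(t)=\mathcal T_t(i\kappa)$. On the relevant supports $\kappa(\lambda+\lambda')=\kappa(\lambda)+\kappa(\lambda')$. The untruncated operator therefore obeys Leibniz's rule exactly on products of up to $d$ components of $z^{(d)}$, with periodic coefficients. On these functions the truncation has a negligible effect.

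Let $F(x,y,t)$ be $\tau$-periodic in $t$, with derivatives in $(x,y)$ bounded uniformly in $N$ as multilinear forms on $\ell^\infty$. Replace $F$ by its Taylor polynomial of degree $d$, and $z$ by $z^{(d)}$. By Lemma 3, along the true trajectory and for $|t|\le L^2$,

$$A[F(x,y,t)]=\partial_xF\cdot Ax+\partial_yF\cdot Ay+O(N^{-r-2}). \tag{13}$$

The Hamiltonian and Lagrangian per spin in the variables $(x,y)$ are

$$\mathcal H=\langle h(J)-h(J_0)-\omega y\rangle-\tfrac12|\mathbf b|^2,\qquad \mathcal L=\langle y\dot x\rangle-\mathcal H .$$

Hamilton's equations read $d\mathcal H=\langle\dot x\,dy-\dot y\,dx\rangle$ at fixed $t$. The functions $\mathcal H$, $\mathcal L$ and $\dot x_i$ all satisfy the hypotheses of (13). Hence

$$A\mathcal L=\langle yA\dot x+\dot yAx\rangle+O(N^{-r-2})=\partial_t\langle yAx\rangle+O(N^{-r-2}). \tag{14}$$

Let $\zeta$ be a smooth cutoff supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. With a large constant $p_0$ to be fixed below, define

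$$w(t)=L^{-1/2}(1+t^2/L^2)^{-p_0}\zeta(t/L^2),\qquad I(Z)=\int w^2\,\big(\mathcal L-\langle yAx\rangle\big)\,dt . \tag{15}$$

**Lemma 4.** *As long as (10) holds, $dI(Z(t))/dt=O(N^{-r-2})$.*

*Proof.* Changing the time origin shifts each $x_i$ by a constant, which does not affect $\mathcal L-\langle yAx\rangle$. By (14) and the antisymmetry of $\partial_t-A$,

$$\frac{dI}{dt}=-\int\mathcal L\,(\partial_t-A)w^2\,dt+O(N^{-r-2}).$$

Since $\kappa(\lambda)=\lambda$ near $0$, the moments $\sum_j\kappa_j(j\tau)^l$ equal $1$ for $l=1$ and $0$ otherwise. The $l$-th derivative of $w^2$ has $L^1$ norm $O(L^{-l})$. Taylor's formula to arbitrarily high order shows that $(\partial_t-A)w^2$ is negligible in $L^1$. ∎

### 4.4 Positivity of the invariant

Put $\mathcal E=\int w^2(\langle y^2\rangle+|\mathbf b|^2)\,dt$.

**Lemma 5.** *For large $N$, $c\,\mathcal E\le I\le C\mathcal E$ with $c>0$, and $L^{-C}\Delta^2\le\mathcal E\le L^C\Delta^2$.*

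*Proof. Step 1: norms.* By (6), $|\dot y_i|\le C|\mathbf b|$ and $|\dot x_i|\le C(|y_i|+|\mathbf b|)$. Also

$$\sum_{n\ne0}\mathbf c_n\rho_n(t)e^{in\omega s}=\mathbf b(t+s)+O\big(\langle|x(t+s)-x(t)|+|y(t+s)|\rangle\big).$$

Parseval's identity in $s$ therefore gives

$$\Delta(Z(t))^2\le C\int_t^{t+\tau}(\langle y^2\rangle+|\mathbf b|^2)\,ds. \tag{16}$$

This inequality at $t=0$, together with (11), proves the bounds on $\mathcal E$. In particular, any error $O(L^C\eta\Delta^2)$ is $o(\mathcal E)$.

Choose $p_0$ so large that the region $|t|\ge L^2/2$, where $w=O(L^{-2p_0})$, contributes $o(\mathcal E)$ to the integrals below. Without the cutoff $\zeta$, the weight satisfies

$$|w(t+s)-w(t)|\le CL^{-1}(1+|s|)^{2p_0+1}w(t+s).$$

Multiplication by $w$ therefore commutes with $\partial_t$, and with convolution by a rapidly decreasing measure, up to errors $o(\mathcal E^{1/2})$ in $L^2$. This applies to $\mathbf b$ and to each $v_n$. By (16), it also applies to the $\ell^2$-valued function $(g_n\rho_n)_{n\ne0}$.

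*Step 2: approximate linear equations.* Let $\mathbf B,V_n,X_n$ be the unitary Fourier transforms of $w\mathbf b,wv_n,w\rho_n$. We claim that they satisfy (7) up to small errors in $L^2(d\Omega)$.

Differentiating $v_n$ and $\rho_n$ with (6) gives the linear terms of (7) and two kinds of error.

- The first is $O((1+|n|)(\langle y^2\rangle+|\mathbf b|\langle|y|\rangle))$.
- The second is $\mathbf b$ times the difference between the empirical and uniform averages of $\mathbf m_\varphi e^{in\varphi}$ or $n\mathbf m_Je^{in\varphi}$. This difference is $O(1+|n|)$. It tends to zero for fixed $n$, because $|\rho_l|\le\Delta(Z(t))/|g_l|$ for $l\ne0$.

After multiplication by $w$, these errors and the term $\dot wv_n$ are $O((1+|n|)\mathcal E^{1/2})$. For fixed $n$ they are $o(\mathcal E^{1/2})$. By dominated convergence they remain $o(\mathcal E^{1/2})$ when summed against exponentially decaying coefficients.

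The remaining error, $\dot w\rho_n$, satisfies $\sum_{n\ne0}g_n^2\|\dot w\rho_n\|^2=o(\mathcal E)$ by Step 1. The last equation of (7) holds in time up to $O(\langle y^2\rangle)$.

*Step 3: the quadratic part of $I$.* We have

$$\mathcal L-\langle yAx\rangle=\frac a2\langle y^2\rangle+\frac12|\mathbf b|^2+\langle y(\partial_t-A)x\rangle+O(\langle|y|^3\rangle).$$

Let $P(\lambda)=1-\kappa(\lambda)/\lambda$, which vanishes near $0$. Let $\hat P$ and $\hat P_1$ be the Fourier multipliers $P(\lambda)$ and $P(\lambda)/i\lambda$. By Taylor's formula applied to $A$, both are convolutions with rapidly decreasing measures. Up to negligible truncation errors, $\partial_t-A=\hat P\partial_t=\hat P_1\partial_t^2$. Equation (6) then gives, to first order,

$$(\partial_t-A)x_i=-\hat P[\mathbf b\cdot\mathbf m_J]-a\hat P_1[\mathbf b\cdot\mathbf m_\varphi].$$

Inside these convolutions, replace $\varphi_i(t+s)$ by $\varphi_i(t)+\omega s$ and expand $\mathbf m$ in its Fourier series. By (11), the total error in $\langle y(\partial_t-A)x\rangle$ is $O(L^C\eta\Delta^2)$. Step 1 and Plancherel's theorem give

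$$\int w^2\langle y(\partial_t-A)x\rangle\,dt=-\sum_n\int V_n^*\,P(\Omega-n\omega)\Big(g_n'+\frac{ang_n}{D_n}\Big)B_{[n]}\,d\Omega+o(\mathcal E).$$

The function $P(\Omega-n\omega)$ vanishes near $D_n=0$. We may therefore substitute $V_n=ng_nB_{[n]}/D_n$ using Step 2. The result is

$$I=\frac a2\int w^2\langle y^2\rangle\,dt+\sum_{\rm sectors}\int\mu(\Omega)|B|^2\,d\Omega+o(\mathcal E), \tag{17}$$

where $B$ is the component of $\mathbf B$ in the sector and

$$\mu(\Omega)=\frac12-\sum_nP(\Omega-n\omega)\left[\frac{ng_ng_n'}{D_n}+\frac{an^2g_n^2}{D_n^2}\right].$$

The function $\mu$ is bounded and continuous, which proves $I\le C\mathcal E$. It tends to $1/2$ at infinity. Fix $\Omega_1$ such that $\mu\ge1/4$ for $|\Omega|\ge\Omega_1$.

*Step 4: the field concentrates at the roots.* In each sector put $\Pi(\Omega)=\Omega\prod D_n^2$, with the product over $0<|n|\omega\le\Omega_1+\omega$. Eliminating $V_n$ and $X_n$ from the equations of Step 2 gives

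$$\Pi\,(1-\chi)B=o(\mathcal E^{1/2})\quad\text{in }L^2(-\Omega_1,\Omega_1).$$

The errors $\dot w\rho_n$ are summed by Cauchy–Schwarz, using $\sum D_n^{-2}<\infty$. The factor $\Pi(1-\chi)$ vanishes only at the roots and at $0$. Thus, within $[-\Omega_1,\Omega_1]$, $B$ is $o(\mathcal E^{1/2})$ outside any fixed neighbourhood of these finitely many points.

In the odd sector the centring condition also removes the point $0$. Expand $\Theta=\sum_{n\ \rm odd}\Theta_ne^{in\varphi}$. The pendulum equation gives $Mg_n=n^2\omega^2\Theta_n$. The condition $\langle\theta\rangle=0$ reads

$$\sum_n(\Theta_n\rho_n+\Theta_n'v_n)=O(\langle y^2\rangle).$$

The same elimination gives $\tilde\chi B=o(\mathcal E^{1/2})$ near $0$, where $\tilde\chi$ is continuous and

$$\tilde\chi(0)=\partial_J\sum_n\frac{\Theta_ng_n}{\omega}=\partial_J\frac{\omega\,\overline{\Theta_\varphi^2}}{M}=\partial_J\frac JM=\frac1M\ne0 .$$

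Hence the odd component is $o(\mathcal E^{1/2})$ near $0$.

*Step 5: the sign.* At a root $\Omega=\ell\omega+\gamma$ we have $\kappa(\Omega-n\omega)=\gamma$, so $P(\Omega-n\omega)=1+\gamma/D_n$. Comparing with (8),

$$\mu(\Omega)+\frac a2\sum_n\frac{n^2g_n^2}{D_n^2}=\frac{1-\chi(\Omega)}2-\frac\gamma2\,\partial_\Omega\chi(\Omega)>0 \tag{18}$$

by Lemma 1. The same identity holds at $\Omega=0$ in the even sector, with $\gamma=0$. It is positive there because $\chi_e(0)<1$.

Only finitely many points are involved. We can therefore fix $n_0$, $\beta\in(0,1)$ and small neighbourhoods of these points on which

$$\mu+\beta\,\frac a2\sum_{|n|\le n_0}\frac{n^2g_n^2}{D_n^2}\ge c>0 .$$

The Gram matrix $(\rho_{n-l})_{|n|,|l|\le n_0}$ tends to the identity, uniformly on the window. Hence $\langle y^2\rangle\ge(1-o(1))\sum_{|n|\le n_0}|v_n|^2$. On the chosen neighbourhoods, $V_n=ng_nB/D_n+o(\mathcal E^{1/2})$ for $0<|n|\le n_0$.

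Apply these two facts to a fraction $\beta$ of the first term of (17). With Step 4 and the choice of $\Omega_1$, we obtain

$$I\ge(1-\beta)\frac a2\int w^2\langle y^2\rangle\,dt+\min(c,\tfrac14)\,\|\mathbf B\|^2-o(\mathcal E).$$

This proves the lower bound. ∎

### 4.5 Lifetime and initial conditions

*Proof of the Theorem.* Suppose that $\Delta$ first reaches $N^{-1/2-\delta/2}$ at a time $0<t_1\le N^r$. Let $t_0<t_1$ be the last earlier time at which $\Delta=N^{-1/2-\delta}$. Then (10) holds on $[t_0,t_1]$. Lemmas 4 and 5 give

$$L^{-C}N^{-1-\delta}\le I(Z(t_1))\le I(Z(t_0))+O(N^{-2})\le L^CN^{-1-2\delta}+O(N^{-2}).$$

This is impossible for large $N$, by the choice of $\sigma$ and because $\delta<1/2$. Negative times are treated in the same way. ∎

The initial data need not be centred. By Cauchy–Schwarz and $Mg_n=n^2\omega^2\Theta_n$, we have $|\langle\theta\rangle|+|\langle p\rangle|\le C\Delta$. Centring therefore moves each $(\varphi_i,J_i)$ by $O(\Delta)$ and multiplies $\Delta$ by at most a constant. In the centre-of-mass frame, the Theorem thus applies on the open set $\Delta<cN^{-1/2-\delta}$ of the full phase space.

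This set contains a Euclidean ball of radius of order $N^{-\delta}$ around the equally spaced ring. It also contains typical samples of the following random ensemble.

Divide the spins into groups of size at most $N^{1-2\delta}$. Divide the $\varphi$ circle into arcs, one per group, with lengths proportional to the group sizes. Draw each phase independently and uniformly in its group's arc. Choose any actions with $|y_i|\le N^{-1/2-2\delta}$.

**Corollary.** *For $k$ as in the Theorem, $0<\delta<1/2$ and every $r$, this ensemble satisfies the conclusion of the Theorem, in the centre-of-mass frame, with probability $1-O(N^{-2\delta})$.*

*Proof.* For $n\ne0$, $\rho_n$ has mean zero and variance at most $N^{-1}(2\pi nN^{-2\delta})^2$. By (4), the expectation of $\Delta^2$ is $O(N^{-1-4\delta})$. Apply Markov's inequality. ∎

Apart from the labels, these phases are an independent sample from the ring, conditioned on the occupation numbers of about $N^{2\delta}$ arcs. The exponent $\delta$ can be as small as we like, whatever the value of $r$.

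## 5 Conclusions

We have proved that the ferromagnetic HMF model has QSS that persist for longer than every power of $N$, at fixed energy and on an open set of initial conditions. They have non-Gaussian velocities and, near $U\approx0.604$, negative kinetic specific heat. Their lifetime exceeds the linear law reported in [2], the bound $N^{1/8}$ of [8], and the kinetic scales $N$ and $N^2$. This does not contradict kinetic theory, which assumes smooth distributions and unreduced shot noise.

The theorem does not cover the fully magnetized water bag of [2]. Nor does it cover unconditioned independent sampling, for which $\Delta\asymp N^{-1/2}$. In that case the invariant no longer prevents a single spin from leaving the neighbourhood of the ring. Whether the lifetime remains superpolynomial at this borderline is open.

## References

1. M. Antoni, S. Ruffo, Phys. Rev. E 52, 2361 (1995).
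2. A. Pluchino, V. Latora, A. Rapisarda, *Dynamics and thermodynamics of a model with long-range interactions*, Continuum Mech. Thermodyn. 16, 245 (2004).
3. Y. Y. Yamaguchi, J. Barré, F. Bouchet, T. Dauxois, S. Ruffo, Physica A 337, 36 (2004).
4. T. M. Rocha Filho et al., arXiv:1305.2903 and arXiv:1305.4417.
5. J.-B. Fouvry, B. Bar-Or, P.-H. Chavanis, arXiv:1907.07213.
6. A. Campa, A. Giansanti, G. Morelli, arXiv:0706.3664.
7. W. Braun, K. Hepp, Commun. Math. Phys. 56, 101 (1977); R. L. Dobrushin, Funct. Anal. Appl. 13, 115 (1979).
8. E. Caglioti, F. Rousset, J. Stat. Phys. 129, 241 (2007); Commun. Math. Phys. 277, 11 (2008).
9. P. de Buyl, D. Mukamel, S. Ruffo, arXiv:1012.2594; J. Barré, A. Olivetti, Y. Y. Yamaguchi, J. Stat. Mech. P08002 (2010).
10. C. E. Nielsen, A. M. Sessler, K. R. Symon, Proc. Int. Conf. on High-Energy Accelerators, CERN (1959).
11. J. A. Sellwood, J. Comput. Phys. 50, 337 (1983).
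12. M. Kruskal, J. Math. Phys. 3, 806 (1962).
13. E. Hairer, C. Lubich, SIAM J. Numer. Anal. 38, 414 (2000).
14. V. Gelfreich, A. Vieiro, arXiv:1711.01983 and arXiv:2411.02190.
15. D. Bambusi, A. Giorgilli, J. Stat. Phys. 71, 569 (1993).
16. NIST Digital Library of Mathematical Functions, Chapters 19 and 22.
17. W. Magnus, S. Winkler, *Hill's Equation*, Interscience (1966), Chapter 2.
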